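# The multi-period Rochet–Vila model has exactly one equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V,Z_1,\dots,Z_N$ be independent square-integrable random vectors, representing the values of $d$ assets and the noise orders in $N$ auctions. An insider knows $V$ and sees $Z_n$ before trading in round $n$. Market makers see only total order flows. We prove that, if the laws have densities and the noise is unbounded in every direction, this market has exactly one equilibrium among all Borel, possibly randomised, strategies. For Gaussian laws the equilibrium is linear. For Gaussian noise and frequent trading it converges to Back's continuous-time equilibrium. The proof adapts a scheme of Monteiro and Tourky (2026): an equilibrium must attain the largest noise-trader loss compatible with efficient prices, and the case of equality is rigid.

## 1. Introduction

Rochet and Vila [15] changed the timing of Kyle's model [12] by letting the insider observe the noise order before trading. They relate this timing to the use of limit orders, as in [13]. We study their market over any number of rounds and with any number of assets.

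Let $V,Z_1,\dots,Z_N$ be independent square-integrable random vectors in $\mathbb R^d$, with $\mathbb E Z_n=0$. Let $\xi$ be an independent uniform variable, which the insider may use to randomise. A *strategy* specifies the total order flows
$$Y_n=\phi_n(V,Z_{\le n},\xi),\qquad n=1,\dots,N,$$
where each $\phi_n$ is Borel. The insider's own order is $X_n=Y_n-Z_n$. A *pricing rule* $P$ consists of Borel maps $P_n:(\mathbb R^d)^n\to\mathbb R^d$. The profit from round $n$ is
$$\pi_n=X_n\cdot\bigl(V-P_n(Y_{\le n})\bigr).$$

Given $P$, the insider's value functions are $W_N=0$ and, for histories $h\in(\mathbb R^d)^{n-1}$,
$$
\begin{aligned}
G_n(v,z,h)&=\sup_{y}\bigl\{(y-z)\cdot(v-P_n(h,y))+W_n(v,h,y)\bigr\},\\
W_{n-1}(v,h)&=\mathbb E\,G_n(v,Z_n,h).
\end{aligned}\tag{1.1}
$$
They take values in $[0,\infty]$, since $y=z$ is allowed. We call $(Y,P)$ an *equilibrium* when both of the following hold almost surely in every round.

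1. *Profit maximisation.* $\;G_n(V,Z_n,Y_{<n})=\pi_n+W_n(V,Y_{\le n})$.
2. *Market efficiency.* $\;P_n(Y_{\le n})=M_n$, where $M_n:=\mathbb E[V\mid Y_{\le n}]$.

A strategy satisfying the first condition is a *best response* to $P$. No continuity, monotonicity, Markov property or moment bound is imposed on $Y$ or $P$.

A random vector is *diffuse* if every convex function $f:\mathbb R^d\to(-\infty,\infty]$ is differentiable at almost every point of $\{f<\infty\}$ under its law. A density suffices, and for $d=1$ so does the absence of atoms. A random vector $Z$ is *unbounded in every direction* if $\mathbb P(u\cdot Z>t)>0$ for all $u\ne0$ and all $t$. Following [5], a strategy is *inconspicuous* if
$$\mathbb E[Z_n\mid Y_{\le n}]=Y_n\qquad\text{for every }n .$$

**Theorem 1.1.** *Suppose that $V,Z_1,\dots,Z_N$ are diffuse and that each $Z_n$ is unbounded in every direction. Then an equilibrium exists. All equilibria have almost surely the same order flows and prices, and these do not depend on $\xi$. The equilibrium strategy is the unique inconspicuous strategy that maximises $\sum_n\mathbb E[V\cdot Y_n]$.*

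Uniqueness does not use unboundedness, and existence does not use diffuseness of $V$. Some condition on $V$ is needed for uniqueness: if $V$ is constant, every strategy is an equilibrium strategy.

**Theorem 1.2.** *If $V,Z_1,\dots,Z_N$ are nondegenerate Gaussian vectors, the equilibrium order flows and prices are affine in $(V,Z_{\le N})$. Suppose further that $d=1$, $\operatorname{Var}V=\tau_0^2$ and $\operatorname{Var}Z_n=\sigma_n^2$. Define $k_N=0$ and*
$$
s_n=\frac{\sqrt{k_n^2+8\sigma_n^2}-k_n}{4\sigma_n},\quad c_n=\sqrt{1-s_n^2},\quad k_{n-1}=c_n(\sigma_ns_n+k_n),\quad \tau_n=c_n\tau_{n-1}.
$$
*Then, with $M_0=\mathbb EV$, the equilibrium is*
$$
X_n=\frac{s_nc_n\sigma_n}{\tau_{n-1}}(V-M_{n-1})-s_n^2Z_n,\qquad
M_n-M_{n-1}=\frac{s_n\tau_{n-1}}{c_n\sigma_n}\,Y_n .\tag{1.2}
$$

For the last result, let $\zeta\sim\mathcal N(0,I_d)$, and let $\nabla\Psi$ be the Brenier map [4] from the law of $\zeta$ to that of $V$. Put
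$$K_\infty=\mathbb E[\zeta\cdot\nabla\Psi(\zeta)],\qquad H(t,x)=\mathbb E\,\nabla\Psi(x+\sqrt{1-t}\,\zeta).$$
In the continuous-time equilibrium of [1, 2], cumulative order flow is a Brownian motion and $H$ is the pricing rule.

**Theorem 1.3.** *Let $V$ be diffuse and $Z_n\sim\mathcal N(0,I_d/N)$. For $N\ge2$, the insider's equilibrium expected profit $K_N$ satisfies*
$$0\le K_\infty-K_N\le \frac{K_\infty}{N}+\|V\|_2\sqrt{\frac{d\log N}{N}} .$$
*On an extension of the probability space there is a random walk $B$ with $\mathcal N(0,I_d/N)$ increments such that, as $N\to\infty$,*
$$\mathbb E\max_{n\le N}\Bigl|\sum_{m\le n}Y_m-B_n\Bigr|^2+\mathbb E\max_{n\le N}\bigl|M_n-H(n/N,B_n)\bigr|^2\to0 .$$

The closest earlier results concern a single round. Rochet and Vila [15] prove existence and uniqueness for one asset and compactly supported laws, and show that the equilibrium price function minimises the insider's expected profit. Kramkov and Xu [10] recast that problem as optimal transport with a backward martingale constraint and treat square-integrable laws. Kramkov and Sîrbu [9] develop the transport problem in higher dimension. These papers allow value and noise to be dependent, which we do not.

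With several rounds, an order also changes every later pricing schedule, and the relevant state is a whole posterior law. Kyle [12] and, with several insiders, Choi and Larsen [6] work with linear equilibria under market orders. Kühn and Lorenz [11] prove existence for finite Kyle games. Transport methods in continuous time appear in [2, 7].

To our knowledge, existence and uniqueness in the Rochet–Vila model were open for $N\ge2$, and uniqueness was open even for Gaussian laws. Our results do not cover Kyle's original timing, in which the current noise order is hidden from the insider. For that timing, Monteiro and Tourky [14] recently proved uniqueness in the one-period Gaussian model.

We take from [14] the following three-stage plan.

i. *Universal bound.* Under efficient prices the noise traders' expected loss is at most a constant $K$, which is attained. In the scalar Gaussian case we compute $K$ with a weighted form of the reflection $V\mapsto2\mathbb E[V\mid Y]-V$ used in [14].

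ii. *Accounting.* The insider's value equals this loss, plus a cross term, plus the insider's regret. The identity needs no moments of the strategy.

iii. *Saturation.* Against any pricing rule the insider can secure $K$, so an equilibrium attains the bound.

For the third stage, [14] uses a Gaussian variance inequality. We use an inconspicuous deviation instead, an idea that goes back to [1, 15] and underlies the duality in [10]. The main new steps are the analysis of equality in a dynamic market and the construction of prices at all histories, including those off the path of play.

Section 2 collects auxiliary facts, and Section 3 introduces loss and regret. Sections 4–6 carry out the three stages. Uniqueness is proved in Section 7 and existence in Section 8. Section 9 proves Theorems 1.2 and 1.3.

## 2. Preliminaries

The lemmas of this section are proved in the Appendix. All $\sigma$-fields are completed. We write $\mathcal G_n=\sigma(V,Z_{\le n},\xi)$, so that $Z_n$ is independent of $\mathcal G_{n-1}$.

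### 2.1. Value functions and strategies

The first two lemmas rest on standard results from [3, 8, 16].

**Lemma 2.1.** *The functions $G_n$ and $W_n$ are universally measurable and convex in $v$, and $G_n$ is convex in $z$. Suppose that $\mathbb EW_0(V)<\infty$, and let $Y$ be any strategy. Then $G_n(V,Z_n,Y_{<n})$ and $W_n(V,Y_{\le n})$ are almost surely finite. If $Z_n$ is diffuse, then $G_n(V,\cdot,Y_{<n})$ is almost surely differentiable at $Z_n$.*

**Lemma 2.2.** *A joint law of $(V,Z_{\le N},Y_{\le N})$ with the given $(V,Z_{\le N})$-marginal is induced by a strategy if and only if $Z_{>n}$ is independent of $(V,Z_{\le n},Y_{\le n})$ for every $n<N$.*

### 2.2. Rules on restricted sets of order flows

This subsection is needed only for existence. Let $A$ be $\mathbb R^d$ or a countable subset containing $0$ and the vectors $\pm e_i$. An *$A$-rule* prices histories with entries in $A$. Its value functions are given by (1.1), with the supremum restricted to $y\in A$. Choosing $y=0$ shows inductively that
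$$W_n\ge0,\qquad G_n(v,z,h)\ge-z\cdot(v-P_n(h,0)).\tag{2.1}$$
The next two lemmas also apply to rules for any final block of rounds.

**Lemma 2.3.** *Suppose that each $Z_n$ is unbounded in every direction. For each $R\ge1$ there is $C\ge1$, depending only on $R$ and the noise laws, such that every $A$-rule satisfies*
$$|P_n(h,y)-v|+W_n(v,h,y)\le C\,W_{n-1}(v,h)\qquad\text{for }|y|\le R .$$
*In particular, $|P_n(y_{\le n})-v|\le C^nW_0(v)$ whenever every $|y_m|\le R$.*

Let $D$ be the set of points of $\mathbb R^d$ with dyadic rational coordinates.

**Lemma 2.4.** *Let $A_k$ increase to $D$, where $A_k=D$ is allowed. If $A_k$-rules $Q_k$ converge pointwise to a $D$-rule $Q$, then $W_0^{Q}(v)\le\liminf_kW_0^{Q_k}(v)$ for every $v$.*

**Lemma 2.5.** *For a compact metric space $S$, there is a Borel map $S^{\mathbb N}\to S$ that sends each sequence to one of its cluster points.*

## 3. Loss and regret

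For any strategy, the *noise traders' expected loss* at efficient prices is
$$\Gamma(Y)=\sum_n\mathbb E[Z_n\cdot(M_n-V)]=\sum_n\mathbb E[Z_n\cdot M_n].$$
It is at most $\|V\|_2\sum_n\|Z_n\|_2$ in absolute value. Put $\widehat Y_n=\mathbb E[Z_n\mid Y_{\le n}]$.

**Lemma 3.1.** *The sequence $\widehat Y$ is an inconspicuous strategy, and*
$$\Gamma(Y)=\sum_n\mathbb E[V\cdot\widehat Y_n]=\Gamma(\widehat Y).$$

*Proof.* Conditioning on $Y_{\le n}$ gives $\mathbb E[Z_n\cdot M_n]=\mathbb E[\widehat Y_n\cdot M_n]=\mathbb E[\widehat Y_n\cdot V]$. The history $\widehat Y_{\le n}$ is a Borel function of $Y_{\le n}$. Hence $\widehat Y$ is a strategy, and the tower property gives $\mathbb E[Z_n\mid\widehat Y_{\le n}]=\widehat Y_n$. The last equality is the first one applied to $\widehat Y$. ∎

Given a pricing rule, the *regret* of a strategy in round $n$ is
$$r_n=G_n(V,Z_n,Y_{<n})-\pi_n-W_n(V,Y_{\le n})\in[0,\infty],$$
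with $r_n=0$ where $W_n(V,Y_{\le n})=\infty$. A strategy is a best response exactly when all its regrets vanish almost surely.

## 4. A sharp universal bound on the loss

Let $K=\sup_Y\Gamma(Y)$, the supremum being over all strategies. It is finite, and it is nonnegative because $Y\equiv0$ is a strategy.

**Proposition 4.1 (Attainment).** *Some inconspicuous strategy satisfies $\Gamma(Y)=K$.*

*Proof.* By Lemma 3.1, choose inconspicuous strategies $Y^{(j)}$ with $\sum_n\mathbb E[V\cdot Y^{(j)}_n]\to K$. Jensen's inequality gives $\|Y^{(j)}_n\|_2\le\|Z_n\|_2$. Thus the laws of $(V,Z_{\le N},Y^{(j)}_{\le N})$ converge weakly along a subsequence.

The independence conditions of Lemma 2.2 pass to the limit, so the limit is induced by a strategy $Y$. For bounded continuous $f$, the identities
$$\mathbb E\bigl[(Z_n-Y^{(j)}_n)f(Y^{(j)}_{\le n})\bigr]=0$$
also pass to the limit, by the $L^2$ bound. Hence $Y$ is inconspicuous.

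Finally, $V\cdot Y_n^{(j)}$ is uniformly integrable, because $V$ has a fixed square-integrable law and $Y^{(j)}_n$ is bounded in $L^2$. Therefore $\Gamma(Y)=K$. ∎

We call any such strategy an *inconspicuous maximiser*.

**Proposition 4.2 (Variance bound).** *Let $d=1$, $\operatorname{Var}V=\tau_0^2$ and $\operatorname{Var}Z_n=\sigma_n^2>0$, and define $k_n$ as in Theorem 1.2. Then $K\le k_0\tau_0$.*

*Proof.* Elementary calculus shows that
$$k_{n-1}=\max_{0\le s\le1}\sqrt{1-s^2}\,(\sigma_ns+k_n),$$
with maximiser $s_n$.

Fix a strategy and put $\rho_n=\|V-M_n\|_2$, where $M_0=\mathbb EV$. In round $n$, write $\rho_n=c\rho_{n-1}$ with $c\in[0,1]$, and let $s=\sqrt{1-c^2}$. The variables $M_n-M_{n-1}$ and $V-M_n$ are orthogonal, with norms $s\rho_{n-1}$ and $c\rho_{n-1}$. Therefore
$$J:=c^2(M_n-M_{n-1})-s^2(V-M_n)=M_n-M_{n-1}-s^2(V-M_{n-1})$$
has norm $sc\rho_{n-1}$. Since $Z_n$ is centred and independent of $(V,M_{n-1})$,
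$$\mathbb E[Z_nM_n]=\mathbb E[Z_nJ]\le\sigma_nsc\rho_{n-1}.$$
It follows that $\mathbb E[Z_nM_n]+k_n\rho_n\le k_{n-1}\rho_{n-1}$. Summing over $n$ completes the proof. ∎

For $s=c$, the variable $2J$ is the reflection used in [14].

## 5. Accounting identity

The next proposition holds for every pricing rule and every strategy. Because the value functions are nonnegative, monotone convergence replaces integrability of the profits.

**Proposition 5.1 (Accounting identity).** *Let $\mathcal H_n$ be any $\sigma$-field with respect to which $Y_{\le n}$ is measurable. Put*
$$\bar v_n=\mathbb E[V\mid\mathcal H_n],\qquad \bar z_n=\mathbb E[Z_n\mid\mathcal H_n],\qquad \chi_n=(Y_n-\bar z_n)\cdot\bigl(\bar v_n-P_n(Y_{\le n})\bigr).$$
*If every $\chi_n$ is integrable, then*
$$\mathbb EW_0(V)=\sum_n\mathbb E[Z_n\cdot\bar v_n]+\sum_n\mathbb E\chi_n+\sum_n\mathbb Er_n,\tag{5.1}$$
*where both sides may equal $+\infty$.*

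*Proof.* The events $E_k=\{|Y_n|+|P_n(Y_{\le n})|\le k\}$ belong to $\mathcal H_n$ and increase to the whole space. The variable $\pi_n1_{E_k}$ is integrable. Conditioning on $\mathcal H_n$ gives
$$\mathbb E[\pi_n1_{E_k}]=\mathbb E\bigl[(\chi_n+\bar z_n\cdot\bar v_n-Z_n\cdot V)1_{E_k}\bigr].$$
Since $\mathbb E[Z_n\cdot V]=0$, the right side tends to $\mathbb E\chi_n+\mathbb E[Z_n\cdot\bar v_n]$.

Now multiply the identity $G_n=\pi_n+W_n+r_n$ by $1_{E_k}$ and take expectations. Monotone convergence applies to the three nonnegative terms. By independence,
$$\mathbb EG_n(V,Z_n,Y_{<n})=\mathbb EW_{n-1}(V,Y_{<n}).$$
We obtain
$$\mathbb EW_{n-1}(V,Y_{<n})=\mathbb E[Z_n\cdot\bar v_n]+\mathbb E\chi_n+\mathbb Er_n+\mathbb EW_n(V,Y_{\le n}).$$
Substituting backwards from $W_N=0$ gives (5.1). ∎

When $\mathcal H_n=\sigma(Y_{\le n})$, the first sum in (5.1) is $\Gamma(Y)$. The cross term $\chi_n$ then vanishes in two different situations: when prices are efficient, and when the strategy is inconspicuous.

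## 6. Saturation of the bound

Call a pricing rule *minimal* if $\mathbb EW_0(V)=K$.

**Proposition 6.1 (Saturation).**

(a) *Every pricing rule satisfies $\mathbb EW_0(V)\ge K$.*

(b) *Every inconspicuous maximiser is a best response to every minimal rule.*

(c) *If $(Y,P)$ is an equilibrium, then $P$ is minimal and $\Gamma(Y)=K$.*

*Proof.* Apply (5.1) to an inconspicuous maximiser, with $\mathcal H_n=\sigma(Y_{\le n})$. This gives
$$\mathbb EW_0(V)=K+\sum_n\mathbb Er_n,$$
which proves (a) and (b). In an equilibrium, all cross terms and all regrets vanish. Hence $\mathbb EW_0(V)=\Gamma(Y)\le K$, and (c) follows from (a). ∎

## 7. Rigidity and uniqueness

Throughout this section $V,Z_1,\dots,Z_N$ are diffuse. When two strategies are compared, they may use independent randomisers; the pair is then treated as a single $\xi$.

The first lemma uses differentiability in the noise order. The second uses differentiability in the value.

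**Lemma 7.1.** *Let $Y$ and $Y'$ be best responses to a minimal rule. If $Y_{<n}=Y'_{<n}$ almost surely, then $P_n(Y_{\le n})=P_n(Y'_{\le n})$ almost surely.*

*Proof.* By (1.1), both $P_n(Y_{\le n})-V$ and $P_n(Y'_{\le n})-V$ are subgradients of $G_n(V,\cdot,Y_{<n})$ at $Z_n$. By Lemma 2.1, the subgradient is almost surely unique. ∎

**Lemma 7.2.** *Let $Y$ and $Y'$ be best responses to a minimal rule. If $Y_m=Y'_m$ almost surely for all $m\ne n$, then $Y_n=Y'_n$ almost surely.*

*Proof.* Fix a unit vector $e$. Let $(Y^+,Y^-)$ equal $(Y,Y')$ on the event $\{e\cdot(Y_n-Y'_n)\ge0\}$, and $(Y',Y)$ on its complement.

The event belongs to $\mathcal G_n$, and $Y$ and $Y'$ differ only in round $n$. Hence $Y^\pm$ are strategies. They are best responses, since along each outcome they coincide with $Y$ or with $Y'$. Moreover,
$$\delta_m:=e\cdot(Y_m^+-Y_m^-)=|e\cdot(Y_m-Y'_m)|\ge0\qquad\text{for all }m.$$

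For $t>0$, define
$$\Delta_m=\sum_{\pm}\bigl[W_m(V\pm te,Y^\pm_{\le m})-W_m(V,Y^\pm_{\le m})\bigr].$$
The subtracted terms are finite by Lemma 2.1. An insider with value $V\pm te$ may choose $Y^\pm_m$, which is optimal for value $V$. Therefore
$$\sum_\pm\bigl[G_m(V\pm te,Z_m,Y^\pm_{<m})-G_m(V,Z_m,Y^\pm_{<m})\bigr]\ge t\delta_m+\Delta_m .$$
Condition on $\mathcal G_{m-1}$. Starting from $\Delta_N=0$, backward induction gives
$$\Delta_{m-1}\ge\mathbb E[t\delta_m+\Delta_m\mid\mathcal G_{m-1}]\ge0.$$
Consequently,
$$\mathbb E[\delta_n\mid V]\le\frac{W_0(V+te)+W_0(V-te)-2W_0(V)}{t}\qquad\text{almost surely}.$$

The convex function $W_0$ is almost surely finite at $V$, and hence almost surely differentiable there. Letting $t\to0$ along a sequence gives $\delta_n=0$ almost surely. Apply this to each coordinate vector $e$. ∎

**Proposition 7.3.** *In every equilibrium and for every $n$,*
$$Y_n=\mathbb E[Z_n\mid Y_{<n},M_n]=\mathbb E[Z_n\mid Y_{\le n}]\qquad\text{almost surely}.$$

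*Proof.* If the first equality holds in round $n$, then $\sigma(Y_{\le n})=\sigma(Y_{<n},M_n)$, so the second holds too. We prove the first by backward induction. Assume it for all rounds after $n$.

Let $Y'$ be obtained from $Y$ by replacing only the $n$th entry, with
$$Y'_n=\mathbb E[Z_n\mid Y_{<n},M_n].$$
This is a strategy, because $Y'_n$ is a Borel function of $Y_{\le n}$. Apply Proposition 5.1 to $Y'$ with
$$\mathcal H_n=\sigma(Y_{<n},M_n),\qquad \mathcal H_m=\sigma(Y_{\le m})\quad(m\ne n).$$
Then $Y'_{\le m}$ is $\mathcal H_m$-measurable and $\bar v_m=M_m$ for every $m$.

For $m<n$, market efficiency gives $\chi_m=0$. For $m\ge n$ we have $Y'_m=\bar z_m$, so again $\chi_m=0$. By (5.1) and Proposition 6.1(c),
$$K=\Gamma(Y)+\sum_m\mathbb Er'_m=K+\sum_m\mathbb Er'_m,$$
where $r'_m$ are the regrets of $Y'$. Hence $Y'$ is a best response, and Lemma 7.2 gives $Y_n=Y'_n$. ∎

**Theorem 7.4 (Uniqueness).** *Let $(Y,P)$ and $(Y',P')$ be equilibria, with independent randomisers. Then their order flows and prices agree almost surely. In particular, equilibrium order flows do not depend on the randomiser.*

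*Proof.* By Propositions 6.1(c) and 7.3, both rules are minimal and both strategies are inconspicuous maximisers. By Proposition 6.1(b), each strategy is a best response to both rules.

Suppose that $Y_{<n}=Y'_{<n}$ almost surely. Lemma 7.1, applied to $P$, gives $M_n=P_n(Y'_{\le n})$. By Proposition 7.3, $Y_n$ is a function of $(Y_{<n},M_n)$, and hence of $Y'_{\le n}$. By symmetry, $Y'_n$ is a function of $Y_{\le n}$.

The two histories therefore generate the same completed $\sigma$-field. Conditioning $Z_n$ on it gives $Y_n=Y'_n$. Conditioning $V$ on it shows that the prices agree. This completes the induction on $n$.

For the last assertion, take $Y'$ to be the strategy $Y$ run with an independent copy of $\xi$. ∎

## 8. Existence

Throughout this section each $Z_n$ is diffuse and unbounded in every direction. We first construct a minimal rule. We then show that minimality forces efficient prices.

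**Proposition 8.1.** *A minimal pricing rule exists.*

*Proof.* *Part I. Finite grids.* Let $A_k=2^{-k}\mathbb Z^d\cap[-k,k]^d$. For an $A_k$-valued strategy, put
$$\alpha(Y)=\sum_n\mathbb E[V\cdot Y_n],\qquad b(Y)=\bigl(\mathbb E[X_n1_{\{Y_{\le n}=h\}}]\bigr)_{n\le N,\ h\in A_k^n}.$$
Its expected profit against an $A_k$-rule $Q$ is $\alpha(Y)-\langle Q,b(Y)\rangle$.

The set of pairs $(\alpha(Y),b(Y))$ is bounded and contains $(0,0)$. It is convex, because the insider may choose between two strategies by an independent coin. Let $\mathcal C$ be its closure.

We have
$$\alpha(Y)=\Gamma(Y)+\sum_n\mathbb E[V\cdot(Y_n-\widehat Y_n)],\qquad \mathbb E|Y_n-\widehat Y_n|=\sum_h|b_{n,h}(Y)|.$$
If $b(Y)\to0$ along a sequence, then $Y_n-\widehat Y_n$ tends to zero in $L^1$ and is bounded in $L^2$. Truncating $V$ shows that $\limsup\alpha(Y)\le K$.

Thus the compact convex set $\mathcal C$ is disjoint from the closed ray $\{(\alpha,0):\alpha\ge K+1/k\}$. Separate them strictly by a linear functional. Its coefficient on $\alpha$ is nonzero, since $(0,0)\in\mathcal C$, and we normalise it to one. This gives an $A_k$-rule $Q_k$ with
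$$\alpha-\langle Q_k,b\rangle\le K+1/k\qquad\text{on }\mathcal C.$$
On a finite grid the suprema in (1.1) are attained by a Borel strategy, whose expected profit is $\mathbb EW_0^{Q_k}(V)$. Hence $\mathbb EW_0^{Q_k}(V)\le K+1/k$.

*Part II. Dyadic histories.* Choose $R_0$ with $\mathbb P(|V|\le R_0)\ge1/2$. Since $W_0^{Q_k}\ge0$, there are points $v_k$ with $|v_k|\le R_0$ and $W_0^{Q_k}(v_k)\le2(K+1)$.

By Lemma 2.3, the prices set by $Q_k$ at each fixed dyadic history are bounded in $k$. A diagonal subsequence therefore converges to a $D$-rule $Q$. Lemma 2.4 and Fatou's lemma give
$$\mathbb EW_0^Q(V)\le K.$$
Fix $v_0$ with $W_0^Q(v_0)<\infty$.

*Part III. All histories.* For a $D$-rule $T$ on a final block of rounds, let $T(y)$ be its first price and $T[y]$ its continuation rule after order flow $y$. Let $W^T(v)$ be its value before the first round of the block, and let
$$G^T(v,z)=\sup_{y\in D}\bigl\{(y-z)\cdot(v-T(y))+W^{T[y]}(v)\bigr\}.$$

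We attach to each real history $h$ a $D$-rule $Q^h$ for the remaining rounds. It will be Borel in $h$ and satisfy $W^{Q^h}(v_0)<\infty$. For the empty history, take $Q$.

Suppose that $Q^h$ has been defined for histories of length $n-1$. Let $q_j(y)\in D$ be the result of rounding each coordinate of $y$ down to a multiple of $2^{-j}$. Consider the sequence
$$\bigl(Q^h(q_j(y)),\,Q^h[q_j(y)]\bigr),\qquad j\ge1.$$
It lies in a countable product of copies of the one-point compactification of $\mathbb R^d$. Use Lemma 2.5 to define $(P_n(h,y),Q^{(h,y)})$ as a cluster point that is Borel in $(h,y)$.

By Lemma 2.3, every coordinate of the sequence is bounded, so the cluster point has finite coordinates. Passing to a convergent subsequence and using Lemma 2.4 gives, for all $v$ and $z$,
$$(y-z)\cdot(v-P_n(h,y))+W^{Q^{(h,y)}}(v)\le G^{Q^h}(v,z).\tag{8.1}$$
The right side is finite at $v=v_0$ for some $z$. Hence $W^{Q^{(h,y)}}(v_0)<\infty$, and the construction continues.

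The resulting maps $P_n$ form a pricing rule. Backward induction in (1.1), using (8.1), shows that its value functions satisfy $W_n(v,h)\le W^{Q^h}(v)$. Thus $\mathbb EW_0(V)\le K$, and Proposition 6.1(a) gives equality. ∎

**Proposition 8.2.** *If $P$ is minimal and $Y$ is an inconspicuous maximiser, then $(Y,P)$ is an equilibrium.*

*Proof.* By Proposition 6.1(b), $Y$ is a best response. It remains to prove efficiency. By Lemma 2.3, each $P_n$ is bounded on bounded sets.

Fix $n$ and $R$. Put
$$p=P_n(Y_{\le n}),\qquad E=\{|Y_{\le n}|+|M_n|\le R\},\qquad u=(M_n-p)1_E.$$
The variable $u$ is a bounded function of $Y_{\le n}$. For $0<t\le1$, let $Y^t$ be obtained from $Y$ by replacing only $Y_n$ with $Y_n+tu$. Write $p^t=P_n(Y_{<n},Y_n+tu)$. On $E$, the variables $p^t$ are bounded uniformly in $t$.

Apply Proposition 5.1 to $Y^t$, with $\mathcal H_m=\sigma(Y_{\le m})$. The only possibly nonzero cross term is $\chi_n=tu\cdot(M_n-p^t)$. Since $\mathbb EW_0(V)=\Gamma(Y)=K$, the regret $r_n^t$ of $Y^t$ satisfies
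$$0\le\mathbb Er_n^t\le t\,\mathbb E[u\cdot(p^t-M_n)].\tag{8.2}$$
Hence $r_n^t\to0$ almost surely along some sequence $t\downarrow0$.

For every $z$, the definition of $G_n$ gives
$$G_n(V,z,Y_{<n})\ge G_n(V,Z_n,Y_{<n})-r_n^t+(z-Z_n)\cdot(p^t-V).$$
So, almost surely on $E$, every cluster point of $p^t-V$ along this sequence is a subgradient of $G_n(V,\cdot,Y_{<n})$ at $Z_n$. The vector $p-V$ is also a subgradient. By Lemma 2.1, $p^t\to p$ almost surely on $E$ along the sequence.

Divide (8.2) by $t$ and use bounded convergence. This gives
$$0\le\mathbb E[u\cdot(p-M_n)]=-\mathbb E\bigl[|M_n-p|^21_E\bigr].$$
Letting $R\to\infty$ yields $p=M_n$ almost surely. ∎

*Proof of Theorem 1.1.* Propositions 4.1, 8.1 and 8.2 give existence, and Theorem 7.4 gives uniqueness. By Propositions 6.1(c) and 7.3, the equilibrium strategy is an inconspicuous maximiser. Conversely, every inconspicuous maximiser is an equilibrium strategy, by Proposition 8.2. Finally, Lemma 3.1 gives $\Gamma(Y)=\sum_n\mathbb E[V\cdot Y_n]$ for inconspicuous $Y$. ∎

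In equilibrium, order flows and prices are square-integrable, and the insider's expected total profit is $K$.

## 9. Gaussian markets and the continuous-time limit

*Proof of Theorem 1.2.* Let $Y$ be the equilibrium strategy. Consider the Gaussian law with the same mean and covariance as $(V,Z_{\le N},Y_{\le N})$. It has the correct $(V,Z_{\le N})$-marginal.

Under this law, $Z_{>n}$ is uncorrelated with $(V,Z_{\le n},Y_{\le n})$, and hence independent of it. By Lemma 2.2, the law is induced by a strategy. Likewise $Z_n-Y_n$ is centred and independent of $Y_{\le n}$, so that strategy is inconspicuous. The objective $\sum_n\mathbb E[V\cdot Y_n]$ is unchanged.

By Theorem 1.1, this strategy coincides with $Y$. Thus $(V,Z_{\le N},Y_{\le N})$ is jointly Gaussian. Both $Y_n=\mathbb E[Y_n\mid V,Z_{\le n}]$ and $M_n$ are therefore affine.

Now let $d=1$, and define a strategy recursively by the first formula in (1.2). Suppose that $V-M_{n-1}$ is $\mathcal N(0,\tau_{n-1}^2)$ and independent of $Y_{<n}$. Then
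$$Y_n=\sigma_nc_n\eta_n,\qquad\text{where}\quad \eta_n=s_n\frac{V-M_{n-1}}{\tau_{n-1}}+c_n\frac{Z_n}{\sigma_n}$$
is standard normal and independent of $Y_{<n}$. Gaussian regression gives
$$\mathbb E[Z_n\mid Y_{\le n}]=Y_n,\qquad M_n-M_{n-1}=s_n\tau_{n-1}\eta_n.$$
It also shows that $V-M_n$ is $\mathcal N(0,\tau_n^2)$ and independent of $Y_{\le n}$.

The strategy is therefore inconspicuous, and its prices satisfy the second formula in (1.2). Moreover,
$$\Gamma(Y)=\sum_n\sigma_ns_nc_n\tau_{n-1}=\sum_n(k_{n-1}\tau_{n-1}-k_n\tau_n)=k_0\tau_0 .$$
By Proposition 4.2 it is a maximiser, and by Theorem 1.1 it is the equilibrium strategy. ∎

We use three published facts in the final proof.

- *Brenier's theorem* [4]. The unique coupling of $V$ with $\zeta\sim\mathcal N(0,I_d)$ that maximises $\mathbb E[V\cdot\zeta]$ is $V=\nabla\Psi(\zeta)$. For diffuse $V$, this coupling also satisfies $\zeta=\nabla\Psi^*(V)$, where $\Psi^*$ is the convex conjugate.
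- *Talagrand's inequality* [17]. The squared quadratic Wasserstein distance from a law $\nu$ to $\gamma=\mathcal N(0,I_d/N)$ is at most $(2/N)\operatorname{KL}(\nu\,\|\,\gamma)$.
- *Measurable selection* [18, Corollary 5.22]. Optimal couplings can be chosen measurably in the marginals.

*Proof of Theorem 1.3.* *Part I. Lower bound.* Take an optimal pair $(V,\zeta)$ and an independent copy $\zeta'$ of $\zeta$. Put $\varepsilon=N^{-1/2}$ and
$$\zeta_\varepsilon=\sqrt{1-\varepsilon^2}\,\zeta+\varepsilon\zeta'.$$
Let $T_1,\dots,T_N$ be independent $\mathcal N(0,I_d/N)$ vectors with sum $\zeta_\varepsilon$, conditionally independent of $V$ given that sum. Mutual information satisfies
$$I(V;T_{\le N})\le I(\zeta;\zeta_\varepsilon)=\tfrac d2\log N.$$

We realise the law of $(V,T_{\le N})$ by a strategy, following the sequential coupling in [17]. In round $n$, couple $Z_n$ optimally with the conditional law of $T_n$ given $(V,T_{<n})$. Talagrand's inequality and the chain rule give
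$$\sum_n\mathbb E|Z_n-T_n|^2\le\frac{d\log N}{N}.$$

The variables $\widehat T_n-T_n=\mathbb E[Z_n-T_n\mid T_{\le n}]$ are martingale differences for the filtration of $T$. By Lemma 3.1 and Cauchy–Schwarz,
$$K_N\ge\mathbb E\Bigl[V\cdot\sum_n\widehat T_n\Bigr]\ge\sqrt{1-\varepsilon^2}\,K_\infty-\|V\|_2\sqrt{\frac{d\log N}{N}} .$$
This implies the stated lower bound.

*Part II. Resampling and the upper bound.* Let $Y$ be the equilibrium strategy. Using fresh independent randomness in each round, draw $Z'_n$ from the conditional law of $Z_n$ given $Y_{\le n}$. Put
$$B_n=\sum_{m\le n}Z'_m,\qquad S_n=\sum_{m\le n}Y_m,\qquad \mathcal F_n=\sigma(Y_{\le n},Z'_{\le n}).$$

Given $\mathcal F_{n-1}$, the pair $(Y_n,Z'_n)$ has the law of $(Y_n,Z_n)$ given $Y_{<n}$. Hence $Z'_n$ is $\mathcal N(0,I_d/N)$ and independent of $\mathcal F_{n-1}$, and $B-S$ is a martingale. By construction and inconspicuousness,
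$$\mathbb E[V\mid\mathcal F_n]=M_n,\qquad \mathbb E[B_N\mid V,Y_{\le N}]=S_N.\tag{9.1}$$
In particular, $K_N=\mathbb E[V\cdot B_N]\le K_\infty$.

*Part III. Convergence.* The pairs $(V,B_N)$ have fixed marginals, and $\mathbb E[V\cdot B_N]\to K_\infty$. Their laws therefore converge weakly to the unique optimal coupling. Approximate $\nabla\Psi$ and $\nabla\Psi^*$ by bounded continuous maps in $L^2$ of the fixed marginals. This gives
$$\|V-\nabla\Psi(B_N)\|_2\to0,\qquad\|B_N-\nabla\Psi^*(V)\|_2\to0 .$$

By (9.1),
$$\|B_N-S_N\|_2\le\|B_N-\nabla\Psi^*(V)\|_2,$$
and
$$M_n-H(n/N,B_n)=\mathbb E[V-\nabla\Psi(B_N)\mid\mathcal F_n].$$
Doob's inequality, applied to these two martingales, completes the proof. ∎

## Appendix. Proofs of the auxiliary lemmas

*Proof of Lemma 2.1.* Upper semianalytic functions are preserved by adding a real Borel function, by partial suprema and by integration [3, Lemma 7.30 and Propositions 7.47, 7.48]. They are universally measurable. This proves the measurability claim by backward induction.

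Suprema and expectations preserve convexity in $v$. As a function of $z$, $G_n$ is either a supremum of affine functions or identically infinite.

If $W_{n-1}(V,Y_{<n})$ is almost surely finite, then so is $G_n(V,Z_n,Y_{<n})$, by independence. So is $W_n(V,Y_{\le n})$, because $W_n\le G_n-\pi_n$. Induction proves finiteness.

A convex function $f$ that is finite at $z$ is differentiable there if and only if
$$j\bigl[f(z+e_i/j)+f(z-e_i/j)-2f(z)\bigr]\to0\qquad\text{for each }i;$$
see [16, Theorem 25.2]. The event of differentiability is therefore measurable. Conditionally on $\mathcal G_{n-1}$ it has probability one, because $Z_n$ is diffuse and independent of $\mathcal G_{n-1}$. ∎

*Proof of Lemma 2.2.* Necessity is immediate. Under the stated condition, the conditional law of $Y_n$ given $(V,Z_{\le N},Y_{<n})$ depends only on $(V,Z_{\le n},Y_{<n})$. Split $\xi$ into $N$ independent uniform variables. Use the $n$th to sample from this conditional law, by the transfer theorem [8, Theorem 8.17]. ∎

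*Proof of Lemma 2.3.* The map $u\mapsto\mathbb P(u\cdot Z_n>R+1)$ is positive and lower semicontinuous on the unit sphere. It is therefore bounded below by some $c>0$, which we take to be common to all rounds.

Suppose that $w=W_{n-1}(v,h)$ is finite. Put $p_0=P_n(h,0)$ and $g=P_n(h,y)-p_0$. Comparing the choices $y$ and $0$, and using (2.1), gives
$$G_n(v,z,h)+z\cdot(v-p_0)\ge\bigl(y\cdot(v-p_0)+(z-y)\cdot g+W_n(v,h,y)\bigr)^+ .$$
For $|y|\le R$, the event $(Z_n-y)\cdot g\ge|g|$ has probability at least $c$. Taking expectations yields
$$y\cdot(v-p_0)+|g|+W_n(v,h,y)\le w/c .$$

The choices $y=\pm e_i$ give $|v-p_0|\le\sqrt d\,w/c$. Substituting this bound proves the first claim, with $C=(1+(R+1)\sqrt d)/c$. Iteration proves the second. ∎

*Proof of Lemma 2.4.* Argue by backward induction on the round. Each $y\in D$ eventually belongs to $A_k$. The induction hypothesis therefore gives
$$G_n^Q(v,z,h)\le\liminf_kG_n^{Q_k}(v,z,h).$$
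By (2.1), the functions $G_n^{Q_k}(v,z,h)+z\cdot(v-Q_{k,n}(h,0))$ are nonnegative. Their expectations at $z=Z_n$ equal $W_{n-1}^{Q_k}(v,h)$. Fatou's lemma completes the step. ∎

*Proof of Lemma 2.5.* Fix nested finite Borel partitions of $S$ with mesh tending to zero. Order the cells of each partition, and mark one point in every cell. Given a sequence, select at each level the first cell that lies inside the previously selected one and is visited infinitely often. Each selection is Borel in the sequence. The marked points of the selected cells converge, and their limit is a cluster point. ∎
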